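\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\unzip}{{\sf unzip}}
\newcommand{\locate}{{\sf locate}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Recognizing Weakly Simple Polygons in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a Las Vegas algorithm that decides in $O(n)$ expected time whether an arbitrary $n$-gon in the plane is weakly simple, and finds a simple perturbation if it is. The best previous bound was $O(n\log n)$, due to Akitaya, Aloupis, Erickson, and T\'oth~\cite{AAET}, who asked for a linear-time algorithm. For closed walks in a plane graph, our algorithm is deterministic.
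\end{abstract}

\paragraph{Keywords:} weakly simple polygon, perturbation, trapezoidal map, randomized algorithm

\section{Introduction}

A polygon with at least three vertices is \emph{weakly simple} if arbitrarily small displacements of its vertices can make it simple. Such a polygon may touch itself and run along itself many times. Two features make the property hard to test: a \emph{spur} is a vertex at which the polygon reverses direction, and a \emph{fork} is a vertex in the interior of another edge.

Simplicity can be tested in linear time with Chazelle's triangulation algorithm~\cite{Cha91}. See~\cite{AGR} for a randomized triangulation algorithm, and~\cite{Chan,DI} for a recent extension and a recent simplification. These algorithms need to know which of two edges lies above the other. For overlapping edges, this order is exactly what we have to find, and in the presence of spurs it is not even unique.

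Minc~\cite{Minc} and Skopenkov~\cite{Sko} characterized weakly simple paths and cycles by iterating a \emph{derivative} operation, and Cortese et al.~\cite{CDPP} gave a polynomial-time test. Chang, Erickson, and Xu~\cite{CEX} achieved $O(n^2\log n)$ time in general, and $O(n\log n)$ time for polygons without forks or without spurs. Akitaya, Aloupis, Erickson, and T\'oth~\cite{AAET} achieved $O(n\log n)$ time for all polygons. Akitaya, Fulek, and T\'oth~\cite{AFT} later obtained the same bound for simplicial maps of arbitrary graphs. A linear bound was posed as an open problem in~\cite{AAET}; even the case without spurs and forks was only conjectured~\cite{CEX}. We prove the linear bound for all polygons, using randomization.

\begin{theorem}\label{thm:main}
There is an algorithm that decides in $O(n)$ expected time whether a polygon with $n$ vertices in the plane is weakly simple. Its answer is always correct.
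\end{theorem}

\begin{theorem}\label{thm:perturb}
Given a weakly simple polygon with $n$ vertices, one can compute in $O(n)$ expected time a vertical order of its overlapping edges that is realized by a simple $\eps$-perturbation for every $\eps>0$.
\end{theorem}

\begin{theorem}\label{thm:walk}
Given the rotation system of a plane graph $G$ and a closed walk with $n$ edges in $G$, one can decide deterministically in $O(|G|+n)$ time whether the walk is weakly simple.
\end{theorem}

The output in Theorem~\ref{thm:perturb} is the \emph{bar-signature} of~\cite[Section~6]{AAET}, which describes a simple polygon with $2n$ vertices. The best previous bound for Theorem~\ref{thm:walk} was $O(n\log n)$~\cite{CEX}.

The algorithm has three phases. \emph{Preprocessing} (Section~\ref{sec:pre}) finds the groups of overlapping edges without sorting the spurs along them. It refines a random hierarchy of trapezoidal maps, as in~\cite{CCT,Sei}, but it never traces the whole polygon through a map. Instead, it learns from a sample which cells tend to be visited together. \emph{Spur elimination} (Sections~\ref{sec:bars} and~\ref{sec:spurs}) iterates a version of the derivative that allows forks. Only the parts of the polygon next to spurs are handled individually. The rest is merely counted, as in the spur-free algorithm of~\cite{CEX} and in algorithms for normal curves~\cite{EN}. The last phase (Section~\ref{sec:perturb}) reverses these steps with the help of flat folding~\cite{Abel}, and verifies the resulting perturbation.

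\section{Preliminaries}\label{sec:prelim}

We work on the real RAM. We use the coordinates only to evaluate signs of polynomials of constant degree, and we use standard operations on integers of $O(\log n)$ bits, including random choice.

\medskip\noindent{\bf Polygons and bars.}
A polygon $P$ with $n\ge3$ vertices is weakly simple if and only if there are simple closed curves at arbitrarily small Fr\'echet distance from it~\cite{CEX}. We may therefore delete edges of length zero and vertices at which $P$ continues straight. (If only one point remains, then $P$ is weakly simple.) After a symbolic shear, distinct vertex locations have distinct abscissae. We call the horizontal directions \emph{east} and \emph{west}. The words \emph{left} and \emph{right} refer to the view of someone moving along a curve.

Two segments \emph{overlap} if they share more than one point. They \emph{cross} if they share exactly one point and it is interior to both. A weakly simple polygon has no crossing edges. Following~\cite{CEX}, a \emph{bar} is the union of a class of edges under the transitive closure of overlap. We call the endpoints of bars \emph{nodes}. If no edges cross, then a node is interior to at most one bar, its \emph{host}.

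\begin{remark}
The algorithms in~\cite{CEX,AAET} begin by sorting the vertices along each bar. This alone takes $\Omega(n\log n)$ comparisons. Indeed, let $o$ be the origin, $a_i=(-1,i)$, and $z=(-2,0)$. The polygon $(a_0,o,t_1,o,a_1,o,t_2,\dots,t_k,o,a_k,z)$ is weakly simple for all points $t_1,\dots,t_k$ on the positive $x$-axis.
\end{remark}

\noindent{\bf Bar systems.}
A \emph{bar system} is a finite set of rectangles, which we also call bars. Some disjoint intervals on their top and bottom sides are \emph{gates}. The gates are glued in pairs to form an oriented surface, and a glued pair is a \emph{port}. Each bar has a linearly ordered set of \emph{positions}, pictured as disjoint thin vertical slabs. Every gate has a position of its own.

A \emph{pass} in a bar is a sequence $(g,x_1,\dots,x_m,g')$ of a gate, $m\ge0$ \emph{tips}, and a gate, whose positions alternately increase and decrease. Tips that point east do not share positions with tips that point west. Consecutive entries of a pass are joined by \emph{legs}. A leg \emph{covers} the positions strictly between its ends. A \emph{walk} is a cyclic sequence of passes in which consecutive passes are joined by a port. As a degenerate case, a walk without ports is a closed zigzag in a single bar. We delete unused gates, and we require all legs at a gate to leave it in the same horizontal direction.

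A \emph{drawing} of a walk is a simple closed curve that follows it. Legs are drawn as horizontal segments. Tips, and the connections to gates, are drawn as vertical segments in the appropriate slabs. In particular, the vertical segments of two tips at the same position span nested or disjoint ranges of heights. The \emph{hand} of a turn is left or right.

\begin{lemma}\label{lem:system}
Suppose that no edges of $P$ cross. Suppose we know the bar of each edge, the host of each node, the order of the bars around each node (separately on each side of its host), and the order of the nodes along each side of each host. Then in $O(n)$ time we can construct a bar system $I_0$ with a planar surface, and a walk $P_0$ with $O(n)$ legs that has a drawing if and only if $P$ is weakly simple.
\end{lemma}
\begin{proof}
Take a rectangle for each bar and for each node without a host. Put a gate at each end of a bar through which $P$ leaves that bar. Glue it to a gate on the top side of the rectangle of the node, or on the appropriate side of the host. The gates belonging to one node receive consecutive positions, in the order of their bars. A spur at abscissa $x$ becomes a tip just before all gates at abscissa $x$. The polygon now defines a walk.

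The surface embeds in any neighborhood of $P$, with every slab near the corresponding point. So a drawing yields simple curves arbitrarily close to $P$. Conversely, if $P$ is weakly simple, then some simple closed curve follows it through a system of small disks around the vertex locations and thin corridors along the bars~\cite[Theorem~B.2]{CEX}; see also~\cite[Section~2]{AAET}. Inside a disk, an arc that returns to the corridor it came from encloses only arcs of the same kind. All these arcs can be pulled back into a slab just before the disk. The other arcs are disjoint chords, and can be made horizontally monotone in the slabs that replace the disk. This gives a drawing.

Finally, legs might leave a gate of a node or host in both directions. In every drawing the westbound ones lie west of the eastbound ones. So we may split that port into two adjacent ports.
\end{proof}

\section{Preprocessing}\label{sec:pre}

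We prove a general statement about sequences of segments that are visited in order by an unknown simple curve. It is applied to the edges of $P$ in Section~\ref{ssec:bardec}, and to a sorting problem in Section~\ref{ssec:sort}.

\subsection{Planar sequences}

Let $s_1,\dots,s_m$ be segments. Each lies on one of several \emph{sheets}, which are separate copies of the plane. Each has a weight $w_i\ge0$ and a \emph{reference point} $q_i$ in its interior. On each sheet, we assume that intersecting segments either cross or overlap, that distinct endpoints have distinct abscissae, and that no reference point is a crossing or has the abscissa of an endpoint. Put $\Delta=2+\frac1m\sum_i w_i$.

Give the segments independent random \emph{levels}, where the level is at least $j$ with probability $2^{-j}$. Let $R_j$ be the set of segments of level at least $j$. If no two of them cross, we define a map $\TT_j$ as follows. Its \emph{vertices} are the endpoints of segments of $R_j$ that are not contained in a segment of strictly higher level. These include the ends of all bars of $R_j$. From each vertex, draw vertical \emph{walls} up and down to the nearest bars. The \emph{cells} of $\TT_j$ are the resulting open trapezoids and the bars of $R_j$; there are $O(|R_j|)$ of them. A sheet without segments of $R_j$ is \emph{empty} and has no cells.

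Let $\varphi_j(i)$ be the cell containing $q_i$, if its sheet is not empty. Starting from $\varphi_j(i)$, we can \emph{trace} $s_i$ in both directions in constant time per cell. The trace stops early if $s_i$ crosses a bar. The \emph{load} $\lambda_j(i)$ is $1+w_i$ plus the number of cells on this trace.

Fix a sufficiently large absolute constant $c_0$. The sequence is \emph{planar} if no segments cross and the following holds for every $j$ and every choice of levels. There are a simple closed curve $\gamma$ in an auxiliary plane, points $\gamma_1,\dots,\gamma_m$ in this order on $\gamma$, and disjoint closed disks, called \emph{regions}, one for each cell that contains a reference point, such that:
\begin{enumerate}[label=(P\arabic*)]\itemsep -1pt
\item $\gamma_i$ lies in the region of $\varphi_j(i)$ whenever this cell is defined;
\item for $i<i'$, the arc from $\gamma_i$ to $\gamma_{i'}$ enters regions at most $c_0\sum_{k=i}^{i'}\lambda_j(k)$ times.
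\end{enumerate}
The curve and the regions are not part of the input.

\begin{proposition}\label{prop:map}
In $O(m\log\Delta)$ expected time, on any input, we can either compute the bar of every segment and the trapezoidal map of the bars on every sheet, or correctly report that the sequence is not planar.
\end{proposition}

We construct the maps $\TT_j$ for decreasing $j$, starting at the first level where $R_j$ is empty. In the expectations below, quantities for levels that the algorithm does not reach count as zero.

\subsection{Refining the map}

In this subsection, we treat an empty sheet as a single trapezoid. Let $c(\tau)$ be the number of input segments that meet a trapezoid $\tau$. The next lemma is an instance of the exponential decay lemma~\cite{CF,AMS}. We include the proof because of the overlaps.

\begin{lemma}\label{lem:moments}
For every constant $a\geq 0$, we have $\E\sum_{\tau\in\TT_j}c(\tau)\bigl(1+2^{-j}c(\tau)\bigr)^a=O(m)$.
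\end{lemma}
\begin{proof}
Let $p=2^{-j}$. A sheet with $c$ segments is empty with probability $(1-p)^c$, so empty sheets contribute $O(m)$. There are $O(pm)$ other trapezoids in expectation, so those with $c(\tau)\le2/p$ also contribute $O(m)$.

Every such trapezoid $\tau$ has a set of at most four segments with the property that $\tau$ survives the deletion of any other segments. Take one segment that provides the vertex of each wall, and a segment of highest level along the top and along the bottom. The latter segments span the whole top and bottom, since their endpoints would otherwise be vertices. For the same reason, they have higher level than any segment with an endpoint inside the top or bottom, so deletions create no vertices there.

Now let $2^h/p<c(\tau)\le2^{h+1}/p$, where $h\ge1$. Let $F_j$ be the event that $\tau$ is a trapezoid in the map of those segments of $R_j$ that miss $\tau$. Then $\Pr[\tau\in\TT_j]=(1-p)^{c(\tau)}\Pr[F_j]$. Up to a shift of levels, $R_{j+h}$ is distributed as $R_j$ with each segment kept with probability $2^{-h}$. Hence $\Pr[F_{j+h}]\ge2^{-4h}\Pr[F_j]$. Since $(1-p2^{-h})^{c(\tau)}\ge1/16$, we obtain
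\[
\Pr[\tau\in\TT_j]\le16\cdot2^{4h}e^{-2^h}\Pr[\tau\in\TT_{j+h}].
\]
Summing over $\tau$, these trapezoids contribute $O(2^{(a+5)h}e^{-2^h}m)$. The sum over $h$ converges.
\end{proof}

Suppose that $\TT_{j+1}$ is known, and that we have located the reference points of the segments of level $j$ in it. Trace these segments. In each trapezoid $\tau$, compute the map of the $k_\tau$ new segments that meet it by brute force. Stop if any crossing appears. Otherwise, remove the parts of old walls that have been cut off from their vertices, and merge the trapezoids on their two sides. Find the new bars by a graph search among overlapping old bars and new segments. The result is $\TT_j$.

We keep the local maps. They allow us to \emph{descend} from $\varphi_{j+1}(i)$ to $\varphi_j(i)$, in time $D_j(i)=(1+k_\tau)^{O(1)}$ if $q_i\in\tau$, and in constant time if $q_i$ is on a bar. Given $\TT_{j+1}$, the number $k_\tau$ is binomial with mean at most $2^{-j}c(\tau)$. By Lemma~\ref{lem:moments}, the refinement takes $O(m/2^j)$ expected time, and
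\begin{equation}\label{eq:basic}
\E\sum_iD_j(i)^2=O(m),\qquad \E\sum_i\lambda_j(i)=O(\Delta m).
\end{equation}

\subsection{Caches}

It remains to locate reference points quickly. Let $j_0=O(\log\Delta)$ be such that $j_0\ge2$ and $2^j\ge(\Delta j^4)^{10}$ for all $j\ge j_0$. At a level $j\ge j_0$, put
\[
K=j^4,\qquad B=K^2,\qquad V=\Delta K^3,\qquad d=24c_0V.
\]
Cut the indices into \emph{blocks} of $B$ consecutive ones, padding the last block. A block is \emph{light} if its loads sum to at most $V$. After constructing $\TT_j$, we perform the following operation.

\begin{quote}
{\bf {\sf build-caches}$(j)$.}
\begin{enumerate}[label=(\arabic*)]\itemsep -1pt
\item Select each block independently with probability $K^{-3}$. Locate and trace the segments of the selected blocks. Form a graph $\Gamma$ on the cells, in which two cells are adjacent if both contain reference points of the same light selected block.
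\item Repeatedly remove a vertex of degree at most $d$ from $\Gamma$. If this gets stuck, report that the sequence is not planar. Otherwise, order the cells by their time of removal. The \emph{cache} of a cell consists of the cell and its later neighbors. Preprocess each cache in $O(d^3)$ time for point location in $O(\log d)$ time, using vertical slabs.
\item In each block, draw $K$ indices independently at random and locate their reference points. Attach to the block the cache of the earliest cell found.
\end{enumerate}
\end{quote}

The first of the next two lemmas uses the sampling argument of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:sparse}
If the sequence is planar, then step (2) never gets stuck.
\end{lemma}
\begin{proof}
Consider a subgraph of $\Gamma$ with $k$ vertices. Each of its edges $ab$ has an arc of $\gamma$ that joins the regions of $a$ and $b$, avoids both in between, and meets at most $c_0V$ other regions. Keep each of the $k$ regions with probability $\pi=1/(c_0V)$. Keep an edge if both its regions are kept and its arc meets no other kept region. This happens with probability at least $\pi^2/4$. The arcs of the kept edges are interior-disjoint, so these edges form a planar graph. Their expected number is therefore at most $3\pi k$. So the subgraph has at most $12k/\pi$ edges, and it has a vertex of degree at most $d$.
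\end{proof}

We say that level $j$ \emph{fails} for $i$ if $\varphi_j(i)$ is defined but is not in the cache attached to the block of $i$.

\begin{lemma}\label{lem:fail}
On any input, the expected number of indices for which level $j$ fails is $O(m/K)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:basic}, the blocks that are not light contain $O(\Delta mB/V)=O(m/K)$ indices in expectation.

Call a light block \emph{missed} if two of its cells are not adjacent in $\Gamma$. Fix $\TT_j$, and let $A\ge1$ be its number of cells. If step (2) succeeds, then $\Gamma$ has at most $dA$ edges. Adding a missed block to the selection would then give a graph with at most $M=dA+B^2$ edges, in which that block is the only witness of some edge. A graph with at most $M$ edges has at most $M$ such sole witnesses. The addition multiplies the probability of the selection by at least $K^{-3}$. So the expected number of missed blocks is at most $K^3M$. They contain $O(\Delta K^9A)$ indices. This is $O(m/K)$ in expectation, because $\E A=O(m/2^j)$.

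In any other block, a failure for $i$ implies that $\varphi_j(i)$ precedes all cells drawn in step (3). This happens for at most $B/(K+1)\le K$ indices of the block in expectation. The full blocks thus contribute at most $m/K$. The last block contributes at most $K$, and only if $R_j\ne\emptyset$, an event of probability at most $m/2^j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:map}]
The procedure $\locate_j(i)$ returns at once if the sheet of $s_i$ is empty at level $j$. Otherwise, if $j\ge j_0$, it searches the cache attached to the block of $i$, in $O(\log d)=O(j)$ time. If this fails, or if $j<j_0$, it calls $\locate_{j+1}(i)$ and descends.

Let $f_k(i)$ indicate that level $k$ fails for $i$. For $j\ge j_0$, the cost of $\locate_j(i)$, summed over all $i$, is at most
\[
O(jm)+\sum_{k\ge j}\sum_if_k(i)\bigl(O(k)+D_k(i)\bigr).
\]
By Lemma~\ref{lem:fail}, \eqref{eq:basic}, and the Cauchy--Schwarz inequality, level $k$ contributes $O(m/k^2)$ in expectation. So the expected sum is $O(jm)$. For $j<j_0$ it is $O(j_0m)$, by~\eqref{eq:basic}.

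While constructing level $j$, we locate points by $\locate_{j+1}$, followed by a descent where needed. Given the higher levels, a segment has level $j$ with probability at most $2^{-j}$. Hence all refinements together take $O\bigl(\sum_j2^{-j}(j+j_0)m\bigr)=O(j_0m)$ expected time. Operation {\sf build-caches}$(j)$ uses each index $O(1/K)$ times in expectation, at a total cost of $O(jm/K)$. Listing the edges of $\Gamma$ and preprocessing the caches cost $O(m/K)$ in expectation. These bounds sum to $O(m)$ over all $j$.

Finally, in $\TT_0$ we delete the walls of the vertices that are interior to bars.
\end{proof}

\subsection{Bar decomposition}\label{ssec:bardec}

\begin{lemma}\label{lem:bars}
In $O(n)$ expected time we can either compute the data required by Lemma~\ref{lem:system}, or correctly report that $P$ is not weakly simple.
\end{lemma}
\begin{proof}
Let $\eta>0$ be infinitesimal. From both ends of each edge of slope $\sigma$, remove a \emph{stub} of horizontal extent $\eta+\eta^2\sigma$. This preserves overlaps and crossings, and removes all other contacts. Place the reference point at horizontal distance $2\eta$ from the western endpoint of the original edge. Use one sheet and zero weights.

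We claim that this sequence is planar if $P$ is weakly simple. Fix $\TT_j$ and choose $\delta>0$ much smaller than all its features. Let $\gamma$ be a simple polygon whose vertices are within $\delta/2$ of those of $P$. The region of a bar is its $\delta$-neighborhood. The region of a trapezoid consists of its points at distance at least $2\delta$ from its boundary, clipped to a large box. The regions are convex, so an edge of $\gamma$ enters each at most once. It does so only if the corresponding edge of $P$ meets the cell. The load counts the cells met by the trimmed edge, so only the stubs remain. A stub meets at most two bars. The walls that it crosses are within $O(\eta^2)$ of its inner end, whereas a trapezoid containing a reference point has width at least $\eta/2$. So a stub meets at most two such trapezoids. This proves the claim.

Apply Proposition~\ref{prop:map}. Consider the trimmed bar ends near a node, on one side of its host if there is one. In order of abscissa, we first see the bars arriving from the west, from bottom to top. Then we see the bars leaving to the east, from bottom to top. Two ends are consecutive in such a list exactly when they define the two walls of a trapezoid of infinitesimal width. So the map yields all these lists. The host, if any, is hit by a wall of an end in the list. The trapezoids along each side of a host give the order of its nodes on that side.
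\end{proof}

\section{Bar simplification}\label{sec:bars}

This section describes one step of the simplification of a bar system. Its efficient implementation is deferred to Section~\ref{sec:spurs}.

\subsection{Crimp reduction}

A \emph{crimp} is a leg between two tips that is no longer than either adjacent leg. As in~\cite{AAET}, the operation {\sf crimp-reduction} replaces these three legs by one. A pass without crimps is \emph{reduced}. A pass can be reduced in linear time with a stack. The result does not depend on the order of the operations: two adjacent crimps have equal length and give the same result, and other reductions commute.

\begin{lemma}\label{lem:crimp}
If a walk has a drawing, then so does the walk obtained by reducing all its passes.
\end{lemma}
\begin{proof}
It suffices to remove some crimp from a drawn pass that has one. Suppose first that the two turns of a crimp have opposite hands. Pull these turns, with all turns nested in them, to the inner edges of their slabs. The three legs now bound two pockets, one open to the west and one to the east. As in~\cite[Lemma~1]{AAET}, exchange the vertical order of the contents of the two pockets, and route a single leg between them.

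We show that such a crimp exists. Let $e_2$ be a shortest crimp of the pass, with neighbors $e_1$ and $e_3$, and suppose that its turns have the same hand. By symmetry, $e_3$ lies between $e_1$ and $e_2$. It cannot pass their common turn, so it is exactly as long as $e_2$ and ends in a tip. The next leg $e_4$ also lies between $e_1$ and $e_2$. If $e_4$ were shorter than $e_3$, then all later legs would strictly decrease in length, since there is no shorter crimp. They would stay between $e_1$ and $e_2$ and never reach a gate. Thus $e_3$ is also a shortest crimp. If its turns have the same hand, then $e_4$ lies between $e_2$ and $e_3$, and the argument repeats. It must stop, since the pass is finite.
\end{proof}

In a reduced pass, the lengths of the legs strictly increase and then strictly decrease, except that there may be two consecutive longest legs. A \emph{hair} is a reduced pass that equals its own reverse. Its middle tip is its \emph{apex}.

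\subsection{Forced orders}

A \emph{tail} is a final part of a directed pass in which each leg is shorter than the preceding one. Its first leg may be truncated. Suppose that a leg is disjoint from a tail and extends over the whole horizontal range of the tail. Then:
\begin{quote}
($\ast$) The tail lies above that leg if its gate is on the top side, and below it otherwise.
\end{quote}

\begin{lemma}\label{lem:tails}
Suppose that two disjoint tails start at the same abscissa in the same direction, and have different sequences of positions. Then these sequences determine the vertical order of their first legs.
\end{lemma}
\begin{proof}
If the first legs end at different positions, apply ($\ast$) to the tail with the shorter one. Otherwise both end in tips at the same position. By ($\ast$), the second leg of a tail ending on the top side lies above both first legs, and symmetrically for the bottom side. The two turns do not cross. So if the tails end on different sides, the one ending on the top side is above the other. If they end on the same side, then the turns are nested. The first legs are then ordered oppositely to the second legs, and we use induction.
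\end{proof}

\begin{lemma}\label{lem:hand}
Let $e$ and $e'$ be consecutive legs of a reduced pass $X$, joined at a tip that is not an apex. The hand of this turn is the same in all drawings. Moreover, let $Y$ start at the same gate as $X$ and have the same positions up to the start of $e$. If the next leg $f$ of $Y$ reaches the position of the tip, then $e$ and $f$ lie on the same side of $e'$.
\end{lemma}
\begin{proof}
Read $e$, $e'$, and $f$ away from the position of the tip. If $e'$ is shorter than $e$, then $e'$ begins a tail, and ($\ast$) applies with both $e$ and $f$. Otherwise $e$ and $f$ begin tails with identical positions, which lead back to the starting gate. If $e'$ is longer than $e$, apply ($\ast$) to these tails and $e'$. If the lengths are equal, then $e'$ also begins a tail. It has different positions, since the tip is not an apex, so Lemma~\ref{lem:tails} applies.
\end{proof}

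The proof computes all these hands in time linear in the size of the pass. Read a reduced pass from one of its gates. Its \emph{word} has one \emph{letter} for each leg: the position of the far end of the leg, together with the hand of the turn there. The last letter records the turn into the final gate. The word of a hair instead stops at the apex, whose letter has no hand. We identify each end of a pass with the word read from that end.

Let $X$ and $Y$ be words at the same gate. We call $X$ a \emph{prefix} of $Y$ if $X=Y$, or if $X$ belongs to a hair, $Y$ agrees with it before the apex, and the next leg of $Y$ reaches the position of the apex. If neither word is a prefix of the other, consider the first letters in which they differ. Say that the letter of $X$ is at least as near as that of $Y$ to the common start of the two legs. This letter has a hand. We write $X\prec Y$ if it is left, and $Y\prec X$ if it is right. This is a lexicographic partial order. The relation $X\prec Y$ persists if $X$ and $Y$ are replaced by words of which they are prefixes.

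Order the ends at each gate from left to right, as seen when entering the bar. These orders are \emph{admissible} if they satisfy the following conditions.
\begin{enumerate}[label=(O\arabic*)]\itemsep -1pt
\item\label{O1} If $X\prec Y$, then $X$ is to the left of $Y$.
\item\label{O2} Any end between the two ends of a hair $X$ belongs to a hair that has both ends there and is a prefix of $X$.
\item\label{O3} Copies of a pass that is not a hair appear in opposite orders at their two ends.
\end{enumerate}

\begin{lemma}\label{lem:forced}
In any drawing of reduced passes in a bar, the orders at the gates are admissible.
\end{lemma}
\begin{proof}
Condition~\ref{O3} holds because the passes are disjoint arcs in a disk.

For~\ref{O1}, follow $X$ and $Y$ from their gate. Let $e,f$ be their current legs and $e',f'$ the next ones. At a common letter, Lemma~\ref{lem:hand} puts both $e'$ and $f'$ beyond both $e$ and $f$, on the side given by the hand. So the turns are nested, and the left-to-right order is preserved. At the first difference, assume by symmetry that the letter of $X$ is at least as near as that of $Y$ and has left hand. If it is a gate, then $f$ covers it, so $f$ is to the right of $e$. If it is a tip covered by $f$, then $f$ is not between $e$ and $e'$. By Lemma~\ref{lem:hand}, $f$ is not beyond $e'$ either, so again it is to the right of $e$. Otherwise the two letters have the same position and opposite hands. Then $e'$ is to the left of both $e$ and $f$, and $f'$ is to the right of both. As the turns do not cross, $e$ is to the left of $f$.

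For~\ref{O2}, let a pass $Y$ have an end between the ends of a hair $X$. Then $X$ encloses $Y$. So both ends of $Y$ are there, and $Y$ stays within the range of the longest legs of $X$. By~\ref{O1}, neither word of $Y$ is comparable with $X$ under $\prec$. If one of them is a prefix of $X$, we are done. Otherwise $X$ is a prefix of both. Then $Y$ has two legs, traversed in opposite directions, that span the whole range. They are longest legs of $Y$ and hence consecutive, so $Y$ is a copy of $X$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that a set $D$ of reduced passes can be drawn in a bar. Then any family of copies of passes of $D$, with any admissible orders, can be drawn with these orders. At its apex, each hair turns toward the side on which its other end lies at the gate.
\end{lemma}
\begin{proof}
In a drawing of $D$, choose disjoint \emph{representatives}. Take one copy of each pass that is not a hair. For each hair word that is not a prefix of a different word, take the first half of one such hair. By Lemma~\ref{lem:forced}, the representatives at a gate appear in the order $\prec$, which is total on them. The representatives that have a given word as a prefix form a nonempty interval.

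At each gate, scan the outermost hairs and the ends of non-hairs of the new family from left to right. Assign to each the first representative in its interval that is not to the left of the previous choice. Such a representative exists. Otherwise some earlier word would have its interval entirely to the right of the current one, contradicting~\ref{O1}.

Thicken the representatives into disjoint ribbons. In each ribbon, draw the assigned copies of the pass in parallel, which is possible by~\ref{O3}. Draw each assigned hair in its gap between these copies, following the ribbon to its apex and back. Within a gap, hairs from opposite ends of the ribbon use opposite halves of the gap. By~\ref{O2}, the hairs enclosed by an outermost hair fit inside it.
\end{proof}

\subsection{Unzipping}

The next operation is modeled on the derivative~\cite{Minc,Sko}. It turns ports into bars and passes into ports.

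\begin{quote}
{\bf \unzip.} Assume that the walk uses a port and that all passes are reduced.
\begin{enumerate}[label=(\arabic*)]\itemsep -1pt
\item For each gate, form the trie of its words. Its nodes are the empty sequence and the initial sequences of letters that end in a tip with a hand. Replace each node by a rectangle, called a \emph{comb}, which is entered at one end. The comb has a copy of the position of each letter that follows the node.
\item In each comb, an apex remains a tip. Each distinct letter with a hand becomes a gate on the corresponding side. If the letter describes a tip, its gate is placed immediately beyond the position of that tip, and is glued to a gate at the entrance of the child comb.
\item For each pass that is not a hair, glue together the gates of the last letters of its two words.
\item For each old port, join the root combs of its two gates at their entrances to form one bar.
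\item Replace each pass by its \emph{route}. The route of a hair runs down the trie to the apex and back. Any other route runs down one trie and up another.
\end{enumerate}
\end{quote}

Every new bar is a \emph{band}: it consists of two combs placed back to back, and all its legs cross the \emph{center} line between them. For an inner node of a trie, one of the two combs holds only the entrance gate.

Consider any walk $W'$ in the new system whose tips are copies of tips of the new walk. Between two successive visits to centers of bands created in step (4), $W'$ follows a route. Replacing these routes by their passes gives a walk in the old system, the \emph{projection} of $W'$.

\begin{lemma}\label{lem:unzip}
Suppose that the old walk has a drawing and the old surface is planar.
\begin{enumerate}[label=(\alph*)]\itemsep -1pt
\item The new walk has a drawing, and the new surface is planar.
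\item For every drawing of a walk $W'$ as above, the orders at the centers of the bands are realized at the old ports by a drawing of the projection of $W'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that routes can be drawn with given orders at the centers exactly when these orders are admissible. Routes that use the same gate of a comb keep their order. So stack the legs in every comb in the given order. Then~\ref{O1} says precisely that no leg blocks the way of another leg to its gate. Condition~\ref{O2} says that the two halves of a hair enclose only hairs that turn back no later, so that its apex can be drawn. Condition~\ref{O3} says that the orders match at the ports of step (3). This proves the claim.

Now the first part of (a) follows from Lemma~\ref{lem:forced}, and (b) follows from Lemma~\ref{lem:lift}. To embed the new surface in the old one, draw each trie near its gate. Its leaves appear in the order $\prec$, and the representatives of Lemma~\ref{lem:lift} join the paired leaves without crossings.
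\end{proof}

Note that \unzip\ may turn a walk without a drawing into one that has a drawing. Such errors are caught in Section~\ref{sec:perturb}.

\section{Spur elimination algorithm}\label{sec:spurs}

A bar is \emph{plain} if it has two gates and no tips. We start with the system $I_0$ and the walk $P_0$ of Lemma~\ref{lem:system}.

\begin{quote}
Algorithm {\sf spur-elimination}. For $t=0,1,\dots$ perform the following \emph{round}.
\begin{enumerate}\itemsep -1pt
\item If $P_t$ uses no port, apply {\sf crimp-reduction} until two legs remain, and stop.
\item If all bars are plain, then $P_t$ winds around an annulus. Reject unless it winds exactly once, and stop.
\item Otherwise, reduce all passes and apply \unzip\ to obtain $I_{t+1}$ and $P_{t+1}$.
\end{enumerate}
Every tip removed by {\sf crimp-reduction} is marked as \emph{crimped}.
\end{quote}

Step 1 is always possible, since a shortest leg is a crimp. By Lemmas~\ref{lem:crimp} and~\ref{lem:unzip}, if $P_0$ has a drawing, then so does every $P_t$, and step 2 does not reject. Each tip of $P_t$ is a tip of $P_0$ that was an apex in all earlier rounds.

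The \emph{size} of a round is the total number of gates and tips in its bars that are not plain. We bound it by adapting the potential function of~\cite{CEX}.

\begin{lemma}\label{lem:potential}
The sizes of all rounds sum to $O(n)$. The number of legs between two tips in $P_t$ is at most three times the number of legs between them in $P_0$.
\end{lemma}
\begin{proof}
Let $L$, $M$, and $b$ be the numbers of legs, tips, and bars before step 3. Use primes for the numbers after it. There are $L-M$ passes. The new walk has one leg for each old port crossing, and at most two legs in inner combs for each tip that has disappeared. Thus
\[
L'+2M'\le(L-M)+2M=(L+2M)-M.
\]
Also, $b'$ is at least half the number of old gates. So the potential $L+2M-b\ge0$ decreases by at least the sum of $M_\beta+g_\beta/2-1$ over all bars $\beta$, where $\beta$ has $M_\beta$ tips and $g_\beta$ gates. This term is zero for a plain bar. Any other bar has $g_\beta\ge3$ or $M_\beta,g_\beta\ge1$, so its term is at least $(M_\beta+g_\beta)/6$. The initial potential is $O(n)$, which proves the first claim.

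The same count shows that $L+2M$, restricted to the part of the walk between two surviving tips, never increases. This proves the second claim.
\end{proof}

Round $0$ can afford to inspect every pass. We must implement each later round in time proportional to its size, which may be far smaller than its number of legs.

\subsection{Data structures}

We store the bars that are not plain, each with the gates of its combs in sorted order. Each maximal chain of plain bars, possibly empty, is stored as a \emph{link}. A link records its length and its \emph{multiplicity}, the number of times that the walk traverses it.

Tips are \emph{not} sorted. Every position in a comb inherits a real coordinate from $P$, and tips precede gates with the same coordinate. So any two positions of a band can be compared in constant time. We keep a list of the tips in the order of the walk, and each tip knows its comb.

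Every leg has a \emph{start} and a \emph{finish}. We keep two cyclic lists, $S$ of all starts and $F$ of all finishes, both in the order of the walk. We do not store which start belongs to which finish. A record in these lists holds either a tip or a \emph{label}. Call a comb \emph{trivial} if it has one gate and no tips. We maintain the following invariant.
\begin{enumerate}[label=(L)]
\item\label{inv} In every nontrivial comb, the gates have distinct labels, and the record of every end of a leg at one of these gates holds the label of that gate.
\end{enumerate}

A tip is the finish of a leg $e$ and the start of the next leg $e'$. The start of $e$ precedes that of $e'$ in $S$, and the finish of $e'$ follows that of $e$ in $F$. Both lie in the comb opposite the tip. By~\ref{inv}, an array indexed by labels identifies their gates, if they are not tips. So we can recover all passes with tips in a band in time proportional to its numbers of gates and tips.

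\subsection{Performing a round}

We describe round $t\ge1$ under the assumption that $P_t$ has a drawing.

\medskip\noindent{\bf Passes with tips.}
In each band that is not plain, recover these passes and reduce them, deleting the discarded records from $S$ and $F$. Compute the words of those that still have tips.

\medskip\noindent{\bf Passes without tips.}
Subtract the ends of the passes that still have tips from the multiplicities. This gives the number of one-leg passes at each gate. These passes cross the center and do not cross each other. So the $k$th of their western ends, counted along the boundary of the band from the top of the center line, is joined to the $k$th eastern end. Merging the two lists of counts yields all distinct one-leg passes with their multiplicities. There are at most as many of them as there are gates.

\medskip\noindent{\bf Tries.}
We build the tries one depth at a time. At each node we must group and sort the letters that describe tips with a given hand; this is done in Section~\ref{ssec:sort}. Letters that describe gates are sorted by one bucket sort per band. Merging gives the order of the gates in every new comb. The apices are distributed to their combs unsorted.

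\medskip\noindent{\bf Lists and labels.}
Consider a reduced pass with legs $e_0,\dots,e_m$. The finish of $e_0$ becomes the finish of the new leg at the port before the pass. The start of $e_m$ becomes the start of the new leg at the port after it. If $m\ge1$, we replace the other records of the pass by records for its legs in inner combs. If $m=0$, the lists do not change at all. This is why the pairing between starts and finishes is left implicit.

A gate of a root comb that comes from a one-leg pass inherits the label of the old gate at the far end of that pass. All other new gates receive fresh labels, which we write into the records concerned. These records belong to passes with tips. The inherited labels in a root comb come from distinct gates of a single old comb. If that old comb is trivial, then so is the new one. Hence~\ref{inv} is maintained.

\medskip\noindent{\bf Links.}
A link of length $0$ is a port, and becomes a band. A link of length $\ell\ge1$ becomes two bands, each with a trivial comb, joined by a link of length $\ell-1$. New plain bands are absorbed into links. This takes constant time per gate.

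\subsection{Sorting the tips}\label{ssec:sort}

We cannot afford to sort all tips of a comb. We only sort tips that follow the same trie node with the same hand. These are nested in any drawing, which makes Proposition~\ref{prop:map} applicable.

Fix a round $t\ge0$ and a depth $h\ge0$. The \emph{items} are the ends of passes whose word has a tip with a hand as its $(h+1)$st letter. List them in the order of the walk. Use one sheet for each pair of a trie node and a hand. Represent an item with coordinate $y$ by the segment from $(-1,y)$ to $(1,y)$, with reference point $(0,y)$, and apply an infinitesimal shear. The bars and the trapezoidal maps then group and sort the items.

For $h\ge1$, the weight of an item is the number of words with more than $h$ letters since the previous item. For $h=0$, it is the number of legs of $P_0$ between its tip and the tip of the previous item.

\begin{lemma}\label{lem:sort}
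If $P_0$ has a drawing, then this sequence is planar.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unzip}, $P_{t+1}$ has a drawing $\gamma$ on a planar surface. The items of a sheet correspond to gates on one side of one comb. A cell containing reference points corresponds to an interval of coordinates. As its region, take a thin rectangle inside the comb, along that side, from the first to the last gate of these items. The regions are disjoint. Let $\gamma_i$ be a point where the route of item $i$ crosses its region on the way through its gate.

The curve enters a region only when it uses a gate of a comb of depth $h$. For $h\ge1$, this happens at most once for each word with more than $h$ letters. For $h=0$, it happens at most twice for each port crossing of $P_t$. By Lemma~\ref{lem:potential}, the weights bound the number of these events up to a constant factor.
\end{proof}

\subsection{Analysis of the spur-elimination algorithm}

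If $P_0$ has no drawing, then the counting argument may be invalid, and the stored system may differ from $I_t$. We reject whenever a step meets inconsistent data, whenever Proposition~\ref{prop:map} reports a sequence that is not planar, and whenever the total size exceeds the bound of Lemma~\ref{lem:potential}. None of this happens if $P_0$ has a drawing.

\begin{lemma}\label{lem:time}
On any input, {\sf spur-elimination} takes $O(n)$ expected time.
\end{lemma}
\begin{proof}
Apart from sorting tips, round $0$ takes $O(n)$ time, and each later round takes time proportional to its size.

At a depth $h\ge1$, let $N$ be the number of words with more than $h$ letters. There are $m\le N$ items, of total weight at most $N$. They are sorted in $O(m\log(2+N/m))=O(N)$ expected time. Summed over $h$, this is proportional to the number of tips in the round.

Suppose that round $t$ has $a_t>0$ items at depth $0$. Their total weight is at most $N=O(n)$. So they are sorted in expected time proportional to
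\[
a_t\log\Bigl(2+\frac N{a_t}\Bigr)\le a_t\log\bigl(2(t+1)^2\bigr)+a_t\log\Bigl(1+\frac N{2a_t(t+1)^2}\Bigr)=O\Bigl((t+1)a_t+\frac N{(t+1)^2}\Bigr).
\]
A tip accounts for at most two of these items. It disappears in round $t$, after contributing to the sizes of rounds $0,\dots,t$. Hence $\sum_t(t+1)a_t=O(n)$, and the total is $O(n)$.
\end{proof}

\section{Constructing and verifying a perturbation}\label{sec:perturb}

We now reverse the rounds. Crimped tips are ignored at first, and are restored at the very end.

\subsection{Drawing one bar}

That flat foldings can be found face by face is a theorem of Abel et al.~\cite{Abel}. We need a constructive version, which we obtain by adding edges as in upward planarity testing~\cite{BDLM}.

We use the following known fact~\cite[Section~5]{Abel}, which goes back to~\cite{BH}. Consider a cycle with prescribed edge lengths, in which every vertex is a fold prescribed to be convex or reflex. Suppose that it can be folded flat onto a line without crossings, and has more than two vertices. Then some edge with one convex and one reflex end is no longer than either neighbor. Merging any such edge with its two neighbors preserves foldability. Repeating this until two convex vertices remain takes linear time.

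\begin{lemma}\label{lem:draw}
Suppose we are given the passes in a bar, the orders at its gates, and the hands of all tips. In linear time we can either find a drawing with these orders, described by a vertical order of the legs, or correctly report that no drawing has these orders and hands.
\end{lemma}
\begin{proof}
Check with a stack that no two passes have alternating ends. Give the ends distinct positions inside their gates. The passes and the boundary of the bar form a plane graph. Its vertices are the ends, the tips, a source at the far west, and a sink at the far east. Direct all edges eastward. A \emph{corner} of an inner face is a vertex whose two edges on that face are both incoming or both outgoing. The reflex corners are the outer sides of the tips, and are known from the hands. All other corners are convex.

A drawing gives a flat folding of each face, regarded as a cycle of monotone chains between corners. Apply the merging procedure to each face, and report failure if it gets stuck. Suppose that it merges a chain from a convex corner $c$ to a reflex corner $r$, and let $z$ be the far end of the other chain at $c$. We insert an edge between $r$ and $z$ into the face, directed so that it continues the chain from $c$ through $r$. This cuts off a face whose only corners are $c$ and $z$. What remains is the merged cycle. In the end, every inner face has two corners, and every vertex except the source and the sink has both incoming and outgoing edges. Positions weakly increase along all edges.

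The resulting graph is acyclic. Suppose that a directed cycle with $k$ vertices bounds a disk with $v$ interior vertices, $f$ faces, and $e$ edges in total. The disk contains $2e-k$ angles, of which $2f$ are corners. Each interior vertex has at least two other angles, and each vertex of the cycle has at least one. Thus $e\ge f+v+k$, contradicting Euler's formula.

So we have a planar $st$-graph. Its vertices can be given abscissae inside their slabs that strictly increase along all edges. For any such abscissae, a planar $st$-graph has a visibility representation with vertical vertices and horizontal edges, whose heights come from a topological order of the dual graph~\cite[Chapter~4]{DETT}. This is the required drawing. Only the dual order has to be computed.
\end{proof}

\subsection{Reversing the rounds}

A walk $X$ \emph{folds onto} a walk $W$ in the same system if $X=W\circ f$, where $f$ is a piecewise monotone map of degree one between the parameter circles. For example, a walk folds onto the result of a {\sf crimp-reduction}.

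\begin{lemma}\label{lem:reverse}
Suppose that $P_0$ has a drawing. From the record of {\sf spur-elimination}, we can compute in $O(n)$ time a drawing of a walk $W_0$ onto which $P_0$ folds, by a map that reverses direction exactly at the crimped tips.
\end{lemma}
\begin{proof}
For decreasing $t$, we construct a drawing of a walk $W_t$ in $I_t$. The walk $P_t$ will fold onto $W_t$, by a map that reverses exactly at the tips crimped in round $t$ or later. In the last round, $W_t$ is the zigzag with two legs or the simple cycle around the annulus.

Given $W_{t+1}$, let $W_t$ be its projection. This is defined because every tip of $W_{t+1}$ is the image of a tip of $P_{t+1}$. The folding maps each route of $P_{t+1}$ onto a route of $W_{t+1}$, unless it is the route of a hair whose apex is crimped later. In that case, it maps the route onto an initial piece of a route and back. The hair is then a prefix of the corresponding word. In both cases, the same correspondence maps the reduced pass of $P_t$ into a pass of $W_t$. Composing with the crimp reductions of round $t$ gives the required folding of $P_t$. The folding is onto, so in each bar $W_t$ has no more tips than $P_t$.

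We store the drawing of $W_t$ in compressed form. For each link we store its multiplicity in $W_t$. For each bar that is not plain, we store the vertical order of its legs, with consecutive copies of a one-leg pass combined into a \emph{run}.

To go from $t+1$ to $t$, read the order at each gate of a non-plain bar of $I_t$ from the center of the corresponding band of $I_{t+1}$. Runs that lead to one-leg passes remain runs, and adjacent runs of the same pass are combined. All other legs belong to passes with tips, which we identify one by one by following their routes through the combs. Cut the runs so that they match at their two gates. The number of runs is then linear in the numbers of gates and tips of the bar. Treat each run as a single pass, and apply Lemma~\ref{lem:draw}, with the hands given by Lemmas~\ref{lem:hand} and~\ref{lem:lift}. It succeeds by Lemma~\ref{lem:unzip}(b).

This step takes time proportional to the sizes of rounds $t$ and $t+1$. For $t=0$ we expand all runs and links, in $O(n)$ time. Lemma~\ref{lem:potential} bounds the total.
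\end{proof}

On an arbitrary input, we run this procedure under its time bound. We reject unless it produces a drawing of a single closed curve $W_0$ in $I_0$.

\subsection{Restoring the crimps}

\begin{lemma}\label{lem:verify}
Given a drawing of a walk $W_0$ with $O(n)$ legs, we can test in $O(n)$ time whether $P_0$ folds onto $W_0$ or its reverse, by a map that reverses direction exactly at the crimped tips. If so, we can construct a drawing of $P_0$ in $O(n)$ time.
\end{lemma}
\begin{proof}
Such a map sends each leg of $P_0$ into a leg of $W_0$. Traverse $P_0$ with a counter. The counter moves by one step at every port crossing and every uncrimped tip. At a crimped tip it keeps its value and reverses its direction. After one traversal, it must have moved by the number of legs of $W_0$. Record the port crossing or tip seen between each two consecutive counter values, modulo that number, and check that repeated observations agree. Compare the resulting cyclic sequence with that of $W_0$, in both directions, by string matching. Finally, check that each crimped tip lies on the leg indicated by the counter.

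Suppose that the test succeeds, and lift the map to the universal covers of the two circles. Fix one lift of each leg of $W_0$. Finitely many legs of the lift of $P_0$ map into it. Draw them next to each other along this leg, from left to right in the order of time. These orders agree from one leg of $W_0$ to the next. The two legs at a crimped tip are adjacent, so they can be joined. We obtain a drawing of $P_0$. The times are integers of size $O(n^2)$, so one radix sort produces all the orders.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:perturb}]
Apply Lemmas~\ref{lem:bars} and~\ref{lem:system}, run {\sf spur-elimination}, and then apply Lemmas~\ref{lem:reverse} and~\ref{lem:verify}. Accept if no step rejects. The expected time is $O(n)$ on every input.

If $P$ is weakly simple, then $P_0$ has a drawing and no step rejects, whatever the random choices are. If the algorithm accepts, then it has constructed a drawing of $P_0$, so $P$ is weakly simple by Lemma~\ref{lem:system}. This drawing gives the vertical order of the edges in every bar.
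\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Construct $I_0$ as in Lemma~\ref{lem:system}, with one rectangle for each edge and each vertex of $G$ that the walk uses. Tips occur only at the two ends of the rectangle of an edge. So all tips in a comb have the same coordinate, and no sorting is needed. Proposition~\ref{prop:map} is never invoked, and all other steps are deterministic.
\end{proof}

\section{Conclusion}

Weak simplicity of an $n$-gon can be decided in $O(n)$ expected time, which is optimal. Randomization enters only through Proposition~\ref{prop:map}. We do not know whether that proposition can be derandomized, and a deterministic linear-time algorithm for arbitrary polygons remains open. It would also be interesting to know whether the counting technique of Section~\ref{sec:spurs} can remove the logarithmic factor for weak embeddings of graphs~\cite{AFT}.

\end{document}
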